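\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\ep{\epsilon}
\def\lm{\lambda}
\def\Lm{\Lambda}
\def\Sg{\Sigma}
\def\<{\langle}
\def\>{\rangle}
\def\bs{\setminus}
\def\Lip{{\rm Lip}}
\def\ind{{\rm ind}\,}
\def\hb{\hfill$\blacksquare$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A Short Proof of the Resonance Identities for Closed Characteristics on Compact Star-shaped Hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it If a compact star-shaped hypersurface in $\R^{2n}$ carries only finitely many closed characteristics, then their mean indices and average Euler characteristics satisfy two resonance identities. H. Liu, Y. Long and W. Wang proved this with no non-degeneracy assumption. We give a short proof of their theorem, for their invariants and for $C^2$ hypersurfaces, from finite dimensional Morse theory. The two hard steps of the original proof are the independence of the critical modules of the convexifying constant and the contribution of the origin. We obtain the first by completing a square and the second from an inclusion of sublevel sets.}
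\end{abstract}

\section{Introduction and main result}

Let $\Sg\subset\R^{2n}$ be a compact $C^2$ hypersurface which every ray from the origin meets once and transversally. Then $\Sg=G^{-1}(1/2)$ for a unique function $G$ that is positively homogeneous of degree two. This function is $C^2$ away from $0$, and its gradient $G'$ is globally Lipschitz. Along $\Sg$ the gradient is the outward normal with $G'(y)\cdot y=1$. A {\it closed characteristic} is a pair $(\tau,y)$ with $\tau>0$, $y:\R\to\Sg$ and
\begin{equation}\label{1.1}
\dot y=JG'(y),\qquad y(\tau)=y(0),\qquad\mbox{where }J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
We identify solutions which differ by a shift of time. If $\tau$ is the least period, we call $(\tau,y)$ {\it prime} and write $y^m=(m\tau,y)$ for its iterates.

In \cite{Eke} of 1984, I. Ekeland found that on a convex hypersurface with finitely many prime closed characteristics the mean indices must be in resonance. In \cite{Vit1} of 1989, C. Viterbo obtained two explicit identities for star-shaped hypersurfaces on which all iterates are non-degenerate. H.-B. Rademacher treated closed geodesics in \cite{Rad1} and \cite{Rad2}. Degenerate closed characteristics were admitted by W. Wang, X. Hu and Y. Long in \cite{WHL} of 2007 for convex hypersurfaces, and by H. Liu, Y. Long and W. Wang in \cite{LLW} of 2014 for star-shaped ones. The latter result is the subject of this paper.

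A second line of work concerns general Reeb flows. V. Ginzburg and E. Kerman \cite{GiK} proved resonance relations in the non-degenerate case. U. Hryniewicz and L. Macarini \cite{HrM} extended them to degenerate orbits, and V. Ginzburg and Y. G\"oren \cite{GiG} expressed the local terms by fixed point indices. These proofs rest on contact homology and its local version. They can be recast in equivariant symplectic homology, which is the form used in recent work such as \cite{AbM} of 2026. To obtain the theorem below in that way, one needs the analysis of holomorphic curves behind these theories, and also a comparison of their local invariants with the variational ones.

\head{Theorem 1.1.} (Theorem 1.1 of \cite{LLW}) {\it Assume that $\Sg$ has only finitely many prime closed characteristics $(\tau_1,y_1),\dots,(\tau_k,y_k)$. Then
\begin{align}
\sum_{\hat i(y_j)>0}\frac{\hat\chi(y_j)}{\hat i(y_j)}&=\frac12,\label{1.2}\\
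\sum_{\hat i(y_j)<0}\frac{\hat\chi(y_j)}{\hat i(y_j)}&=0.\label{1.3}
\end{align}
The average Euler characteristic of each prime closed characteristic $y$ is the rational number
\begin{equation}\label{1.4}
\hat\chi(y)=\frac1{K(y)}\sum_{m=1}^{K(y)}\sum_{l=0}^{2n-2}(-1)^{i(y^m)+l}k_l(y^m).
\end{equation}
The index $i$ and the critical type numbers $k_l$ are those of Definition 2.2. The mean index $\hat i$, the number $\hat\chi$ and the period $K(y)$ are those of Definition 4.3.}

\head{Remark 1.2.} These are the invariants of \cite{LLW}; see Remark 4.4. That paper assumes $\Sg$ to be $C^3$. We prove that the invariants are well defined, and we use no result of \cite{LLW}, \cite{Vit1} or \cite{WHL}. Apart from basic analysis and algebraic topology, we quote only the three classical facts of finite dimensional Morse theory stated in Proposition 2.5.

\medskip
Like \cite{Vit1} and \cite{LLW}, we apply equivariant Morse theory to the dual action functional of a Hamiltonian $H$ made convex by adding $\frac K2|x|^2$, a device from \cite{BLMR}. Section 2 sets this up. The remaining steps and their sources are the following.

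$\<1\>$ In Section 3 we show that a change of $K$ amounts to adding a non-degenerate quadratic form in new variables. The proof is Moreau's inf-convolution formula \cite{Mor} followed by completing a square. It replaces the proof of Theorem 3.3 of \cite{LLW}, which follows the functional across the singular values $K\in2\pi\Z$. Stabilization by quadratic forms is familiar from generating functions \cite{Vit2}.

$\<2\>$ In Section 4 we treat iterates by the arguments of R. Bott \cite{Bot} and of D. Gromoll and W. Meyer \cite{GrM2}, as \cite{Rad2}, \cite{WHL} and \cite{LLW} do. We use the Hamiltonian $mH$ for the $m$th iterate, as is customary in Floer theory. Hence $H$ need not be homogeneous near its orbits.

$\<3\>$ In Section 5 we use one explicit Hamiltonian. The contribution of the origin is handled in \cite{LLW} by adapting the long proof of Theorem 7.1 of \cite{Vit1}, in which both $H$ and $K$ vary. We keep both fixed, and observe that the relevant sublevel set lies in the negative cone of a quadratic form of large index. Comparison with round spheres is itself an old idea; see for instance \cite{FlH}.

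$\<4\>$ Section 6 is the counting argument of \cite{Vit1}, \cite{Rad1} and \cite{LLW}.

\medskip
We write $S^1=\R/\Z$, and $[s]$ for the integer part of $s$. A prime denotes a gradient, $\Lip$ a Lipschitz constant, and ${\rm ind}$ the Morse index of a self-adjoint operator. The symbols $\<\cdot,\cdot\>$ and $\|\cdot\|$ refer to $L^2$. All homology has rational coefficients, and $H_{S^1,*}$ is Borel equivariant homology. The finiteness assumption of Theorem 1.1 holds throughout, so the periods $m\tau_j$ form a closed discrete subset of $\R$.

\section{The dual action functional and its finite dimensional reduction}

The circle acts on $E=L^2(S^1,\R^{2n})$ by time shifts. The self-adjoint operator $L=-J\frac d{dt}$ has the eigenvalues $\lm\in2\pi\Z$, with $2n$-dimensional eigenspaces $E_\lm=\{e^{\lm Jt}\xi\mid\xi\in\R^{2n}\}$.

By a {\it Hamiltonian} we mean a $C^1$ function $H$ on $\R^{2n}$ with globally Lipschitz gradient. A number $K>0$ is {\it admissible} for $H$ if $K\notin2\pi\Z$ and $H_K=H+\frac K2|x|^2$ is strongly convex. The Fenchel conjugate $H_K^*(p)=\max_x(p\cdot x-H_K(x))$ then has the Lipschitz gradient $(H_K')^{-1}$. The operator $M_K=(L+K)^{-1}$ is compact as a map from $E$ to $C^0(S^1,\R^{2n})$. Put $d(K)=2n([K/2\pi]+1)$ and
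\begin{equation}\label{psi}
\Psi_{H,K}(u)=\int_0^1H_K^*(u)\,dt-\frac12\<M_Ku,u\>,\qquad u\in E.
\end{equation}
This invariant functional has the Lipschitz gradient $(H_K')^{-1}(u)-M_Ku$. So its critical points are the functions $u=(L+K)x$, where $x$ is a $1$-periodic solution of $\dot x=JH'(x)$. At such a point $H_K^*(u)=u\cdot x-H_K(x)$, and therefore
\begin{equation}\label{value}
\Psi_{H,K}(u)=\int_0^1\Big(\frac12H'(x)\cdot x-H(x)\Big)dt.
\end{equation}
If $K$ is admissible for $H$ and $F$, and $r>0$, the definitions give
\begin{gather}
H\le F+c\quad\Longrightarrow\quad\Psi_{H,K}\ge\Psi_{F,K}-c,\label{mono}\\
F(x)=r^{-2}H(rx)\quad\Longrightarrow\quad F_K^*(p)=r^{-2}H_K^*(rp),\quad\Psi_{F,K}(u)=r^{-2}\Psi_{H,K}(ru),\label{scale}\\
\|\Psi_{H,K}'(u)-\Psi_{F,K}'(u)\|\le\Lip((F_K')^{-1})\,\|H'(\xi)-F'(\xi)\|,\qquad\xi=(H_K')^{-1}(u).\label{grad}
\end{gather}

\head{Definition 2.1.} {\it A Hamiltonian $H$ is adapted to the closed characteristic $(\tau,y)$ if, for some $r>0$, we have $H=h\circ G$ near $r\Sg$, where $h$ is $C^2$, $h'(r^2/2)=\tau$ and $h''(r^2/2)<0$.}

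\medskip
An example is $4\tau G/(1+G)$ with $r=\sqrt2$. For adapted $H$, the loop $x(t)=ry(\tau t)$ solves $\dot x=JH'(x)$, and gives the critical circle $O=S^1\cdot(L+K)x$. This circle is isolated. Indeed, a nearby critical point gives a solution $C^0$-close to a shift of $x$. That solution lies on a level $G=s$ for which $h'(s)$ is a period of (\ref{1.1}). Since the periods are discrete and $h''<0$, we get $s=r^2/2$, and this level carries finitely many closed orbits.

The formal Hessian of $\Psi_{H,K}$ at $(L+K)x$ is the operator
$$Q=(H''(x(t))+K)^{-1}-M_K$$
on $E$. It is the sum of a positive isomorphism and a compact operator, so its index and nullity are finite. The map $M_K$ identifies $\ker Q$ with the space of $1$-periodic solutions of
\begin{equation}\label{lin}
\dot z=JH''(x(t))z.
\end{equation}

\head{Definition 2.2.} {\it The critical modules of an invariant function $f$ at a critical orbit $O$ with value $c$ are
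$$C_q(f,O)=H_{S^1,q}(\{f\le c\},\{f\le c\}\bs O).$$
With $H$, $K$, $O$ and $Q$ as above, the index, nullity and critical type numbers of $(\tau,y)$ are}
$$i(\tau,y)=\ind Q-d(K),\qquad\nu(\tau,y)=\dim\ker Q,\qquad k_l(\tau,y)=\dim C_{\ind Q+l}(\Psi_{H,K},O).$$

By excision, $C_q(f,O)$ depends only on $f$ near $O$. Theorem 3.2 will show that $i$, $\nu$ and $k_l$ do not depend on $H$ and $K$. We first recall why convex variables can be discarded (cf. \cite{Eke}, \cite{Vit1}).

\head{Lemma 2.3.} {\it Let $V\oplus V^\perp$ be an invariant splitting of a Hilbert space with an orthogonal $S^1$-action. Let $f$ be an invariant function with Lipschitz gradient such that, for some $\omega>0$,
$$\<f'(u+w)-f'(u),w\>\ge\omega\|w\|^2\qquad\mbox{for all }u\mbox{ and all }w\in V^\perp.$$
For $z\in V$ let $\gamma(z)$ be the minimum point of $f$ on $z+V^\perp$, and put $\bar f=f\circ\gamma$. Then $\gamma$ is equivariant and Lipschitz, and $\bar f'=f'\circ\gamma$. The projection to $V$ is an equivariant homotopy equivalence $\{f<c\}\to\{\bar f<c\}$ for every $c\le+\infty$. It identifies the critical orbits of $f$ and $\bar f$ together with their critical modules.}

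\head{Proof.} Let $\Pi$ be the projection to $V^\perp$. By strong convexity $\gamma(z)$ exists, is unique, and satisfies
\begin{equation}\label{gamma}
\|u-\gamma(z)\|\le\omega^{-1}\|\Pi f'(u)\|\qquad\mbox{for }u\in z+V^\perp.
\end{equation}
The choice $u=\gamma(z_1)+z-z_1$ shows that $\gamma$ is Lipschitz. For the same $u$, the inequality $\bar f(z)\le f(u)$ and its counterpart with $z$ and $z_1$ exchanged give $\bar f'=f'\circ\gamma$.

The homotopy $(1-t)u+t\gamma(z)$, $u\in z+V^\perp$, does not increase $f$. So it retracts every open or closed sublevel set onto its intersection with $\gamma(V)$. If $\gamma(z)$ lies on a critical orbit $O$ with value $c$, then it is the only point of $\{f\le c\}$ over $z$. Hence the homotopy also preserves $\{f\le c\}\bs O$. \hb

When $f$ is a quadratic form, it is the direct sum of $\bar f$ and $f|_{V^\perp}$. In that case $f$ and $\bar f$ have the same index, and the projection identifies their kernels.

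\head{Lemma 2.4.} {\it Let $K$ be admissible for $H$, and let $b\ge\Lip(H')$. Then Lemma 2.3 applies to $\Psi=\Psi_{H,K}$ and the finite dimensional space
$$V=V(K,b)=\bigoplus_{-K<\lm\le b}E_\lm,\qquad\dim V=d(K)+2n[b/2\pi].$$
We call $\psi=\bar\Psi$ the reduction of $\Psi$. If $H$ is adapted to $(\tau,y)$ and $(L+K)x=\gamma(z)$, then $\psi$ is $C^2$ near $z$, $\ind\psi''(z)=\ind Q$, and $\ker Q$ projects isomorphically onto $\ker\psi''(z)$.}

\head{Proof.} The convex function $H_K$ has a $(K+b)$-Lipschitz gradient, so $H_K^*(p)-\frac{|p|^2}{2(K+b)}$ is convex. The largest eigenvalue of $M_K$ on $V^\perp$ is less than $1/(K+b)$. This proves the first claim.

Near $\gamma(z)$, the gradient $\Psi'$ is a $C^1$ map from $C^0(S^1,\R^{2n})$ to itself, and its derivative at $\gamma(z)$ is $Q$. On $C^0$, too, $Q$ is an isomorphism plus a compact operator. As $V$ is finite dimensional, $\Pi Q$ is Fredholm of index zero on $C^0\cap V^\perp$. It is injective there because $Q$ is positive on $V^\perp$. The implicit function theorem, applied to $\Pi\Psi'=0$, shows that $\gamma$ is a $C^1$ map into $C^0$ near $z$. So $\psi'=\Psi'\circ\gamma$ is $C^1$ near $z$. Differentiating gives $\psi''(z)=Q\circ D\gamma(z)$ and $\Pi Q\circ D\gamma(z)=0$. Thus $\psi''(z)$ is the form obtained from $Q$ by minimizing over $V^\perp$. \hb

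We now state the results that we quote.

\head{Proposition 2.5.} {\it Let $V$ be a finite dimensional orthogonal representation of $S^1$. The functions below are invariant functions on $V$ with Lipschitz gradient, of class $C^2$ near the critical circles considered.

{\rm(i) (Shifting theorem)} Let $O=S^1\cdot z$ be an isolated critical circle of $f$, with isotropy group $\Gamma$. Split $(T_zO)^\perp=N^-\oplus N^0\oplus N^+$ according to the sign of $f''(z)$. For small $\zeta\in N^0$ let $\eta(\zeta)$ be the unique small critical point of $f(z+\zeta+\cdot)$ on $N^-\oplus N^+$, and put $f^0(\zeta)=f(z+\zeta+\eta(\zeta))$. Then
\begin{equation}\label{shift}
C_{\dim N^-+l}(f,O)\cong\big(c_l(f^0)\otimes\det N^-\big)^\Gamma.
\end{equation}
Here $\det$ is the top exterior power, regarded as a sign representation of $\Gamma$ over $\Q$, and $c_l(f^0)$ is the ordinary critical group of $f^0$ at $0$. This group is finite dimensional, and is zero unless $0\le l\le\dim N^0$.

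{\rm(ii) (Continuation)} Let $f_t'(z)$ be continuous in $(t,z)\in[0,1]\times V$. If a circle $O$ is the only critical orbit of each $f_t$ in a fixed neighborhood of $O$, then $C_*(f_0,O)\cong C_*(f_1,O)$.

{\rm(iii) (Morse relations)} Let $f$ have finitely many critical orbits, and let $|f'(z)|\to\infty$ as $|z|\to\infty$. If the critical orbits in $\{\alpha\le f<\beta\}$ are circles, then there are integers $r_q\ge0$ such that}
$$\sum_{\alpha\le f(O)<\beta}\dim C_q(f,O)=\dim H_{S^1,q}(\{f<\beta\},\{f<\alpha\})+r_q+r_{q-1}\qquad(q\in\Z).$$

These facts belong to the theory of Gromoll and Meyer \cite{GrM1}. Textbook accounts are Chapter 8 of \cite{MaW} and Sections I.4--I.5 of \cite{Cha}. For the equivariant setting see \cite{Wan} and Section I.7 of \cite{Cha}, for (\ref{shift}) also Section 6 of \cite{Rad2}, and for equivariant continuation also \cite{Flo}. The next statement is a form of Lemma 7 of \cite{GrM1}.

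\head{Corollary 2.6.} {\it In {\rm(i)}, let $V=V_1\oplus V_2$ be an invariant orthogonal splitting with $z\in V_1$, $f'(V_1)\subset V_1$ and $\ker f''(z)\subset V_1$. Then $f''(z)$ preserves $V_1$ and $V_2$. If $\Gamma$ preserves the orientation of its negative space $V_2^-$ in $V_2$, then $C_{q+\dim V_2^-}(f,O)\cong C_q(f|_{V_1},O)$.}

\head{Proof.} The first claim follows from $f'(V_1)\subset V_1$ and the symmetry of $f''(z)$. By uniqueness, the map $\eta$ for $f|_{V_1}$ is also the one for $f$. So the two functions have the same $f^0$, and their spaces $N^-$ differ by the summand $V_2^-$. Apply (\ref{shift}). \hb

\section{Independence of the critical modules of the parameters}

Let $K<K'$ be admissible for $H$, and put $\kappa=K'-K$ and $B=\kappa^{-1}-M_{K'}$. On $E_\lm$ the operator $B$ is multiplication by $\frac{\lm+K}{\kappa(\lm+K')}$. So $B$ is an equivariant isomorphism of $E$, and its negative space is
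$$D=\bigoplus_{-K'<\lm<-K}E_\lm,\qquad\dim D=d(K')-d(K).$$

\head{Lemma 3.1.} {\it The function
$$\Theta(u,v)=\int_0^1H_K^*(u)\,dt+\frac1{2\kappa}\|v-u\|^2-\frac12\<M_{K'}v,v\>$$
on $E\times E$ is strongly convex in $u$, and satisfies}
\begin{align}
\min_u\Theta(u,v)&=\Psi_{H,K'}(v),\label{3.1}\\
\Theta(u,v)&=\Psi_{H,K}(u)+\frac12\<Bw,w\>,\qquad w=v-(\kappa B)^{-1}u.\label{3.2}
\end{align}

\head{Proof.} We have $H_{K'}=H_K+\frac\kappa2|x|^2$, and the conjugate of a sum of finite convex functions is the inf-convolution of their conjugates. That is,
$$H_{K'}^*(p)=\min_\xi\Big(H_K^*(\xi)+\frac1{2\kappa}|p-\xi|^2\Big).$$
The minimum point is a Lipschitz function of $p$, so integration gives (\ref{3.1}). For (\ref{3.2}), complete the square in $v$. On $E_\lm$ the remaining coefficient of $\frac12\|u\|^2$ is
$$\frac1\kappa-\frac{\lm+K'}{\kappa(\lm+K)}=-\frac1{\lm+K},$$
which is the eigenvalue of $-M_K$. \hb

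\head{Theorem 3.2.} {\it The numbers $i(\tau,y)$, $\nu(\tau,y)$ and $k_l(\tau,y)$ depend neither on the adapted Hamiltonian $H$ nor on the admissible constant $K$. Each $k_l(\tau,y)$ is finite, and is zero unless $0\le l\le2n-2$.}

\head{Proof.} {\it Step 1: the constant $K$.} The point $u=(L+K)x$, $w=0$ is critical for $\Theta$, and there $v=(L+K')x$. By (\ref{3.1}) and Lemma 2.3, the critical modules of $\Theta$ at its orbit are those of $\Psi_{H,K'}$. Now use the coordinates $(u,w)$ and minimize over $V^\perp\oplus D^\perp$, with $V$ as in Lemma 2.4. By (\ref{3.2}) and Lemma 2.3, the same modules are those of
$$\psi(z)+\frac12\<Bw,w\>,\qquad(z,w)\in V\oplus D,$$
where $\psi$ is the reduction of $\Psi_{H,K}$. The connected group $S^1$ preserves the orientation of $D$. So by Corollary 2.6 they are the critical modules of $\Psi_{H,K}$, with degrees raised by $d(K')-d(K)$.

The proof of Lemma 3.1 applies equally to the time-dependent quadratic Hamiltonian $\frac12H''(x(t))\xi\cdot\xi$, whose dual functional is $\frac12\<Q\,\cdot,\cdot\>$. Hence the formal Hessian for $K'$ has the index and nullity of $Q\oplus B$. The index thus also rises by $d(K')-d(K)$, and $i$, $\nu$ and $k_l$ are unchanged.

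{\it Step 2: the nullity.} By (\ref{scale}) we may assume $r=1$ in Definition 2.1. Let $\phi^t$ be the flow of $JG'$, and put $p=y(0)$ and $R=D\phi^\tau(p)$. Near $\Sg$ the time-one map of $JH'$ is $\xi\mapsto\phi^{h'(G(\xi))}(\xi)$. So the monodromy of (\ref{lin}) is
$$\xi\mapsto R\xi+h''(1/2)\,(G'(p)\cdot\xi)\,JG'(p).$$
Homogeneity gives $Rp=p$. As $R$ is symplectic, it follows that $Jp\cdot R\xi=Jp\cdot\xi$. If $\xi$ is fixed by the monodromy, the inner product with $Jp$ therefore gives $G'(p)\cdot\xi=0$. Hence the fixed space is $\ker(R-I)\cap T_p\Sg$. So $\nu$ does not depend on $H$, and $\nu\le2n-1$. Since $\dim N^0=\nu-1$, Lemma 2.4 and Proposition 2.5 (i) give the last assertion of the theorem.

{\it Step 3: the Hamiltonian.} Let $H_0$ and $H_1$ be adapted with $r=1$, and choose $K$ and $b$ which serve for both. Each $H_t=(1-t)H_0+tH_1$ is adapted and has the same critical circle $O$. The argument after Definition 2.1 isolates $O$ uniformly in $t$. The formal Hessians are norm continuous in $t$ and have constant nullity, so their index is constant. By (\ref{grad}) and (\ref{gamma}), the gradients $\psi_t'(z)$ of the reductions to $V(K,b)$ are continuous in $(t,z)$. Proposition 2.5 (ii) finishes the proof. \hb

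\section{Periodicity of the critical modules under iteration}

Let $(\tau,y)$ be prime. Fix an adapted $H$ with solution $x$, an admissible $K$ with $K/2\pi$ irrational, and $b\ge\Lip(H')$. Then $mH$ is adapted to $y^m$, with solution $x(mt)$, and $mK$ is admissible for $mH$. By Theorem 3.2 we may compute the invariants of $y^m$ from $\Psi_m=\Psi_{mH,mK}$. Let $Q_m$ be its formal Hessian. The isotropy group $\Z_m$ of the critical point is generated by the time shift $g$ by $1/m$.

In the variable $s=mt$, the operator $mQ_m$ becomes $(H''(x(s))+K)^{-1}-(L+K)^{-1}$, acting on $m$-periodic functions, and $g$ becomes the shift by $1$. Complexify, and let $\omega=e^{\sqrt{-1}\theta}$ be an $m$th root of unity. The $\omega$-eigenspace of $g$ consists of the functions $e^{\sqrt{-1}\theta s}v(s)$ with $v$ of period one. On it $mQ_m$ acts on $v$ by
$$Q(\theta)=(H''(x(s))+K)^{-1}-(L-\sqrt{-1}\,\theta J+K)^{-1}.$$
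The spectrum of $L-\sqrt{-1}\,\theta J$ is $2\pi\Z\pm\theta$. So $Q(\theta)$ is defined, is norm continuous and has finite index for all $\theta\notin2\pi\Z\pm K$, which includes every $\theta\in2\pi\Q$. Its kernel corresponds to the solutions of (\ref{lin}) with $z(s+1)=e^{\sqrt{-1}\theta}z(s)$. Hence $Q(\theta)$ is invertible unless $e^{\sqrt{-1}\theta}$ is a Floquet multiplier of (\ref{lin}).

\head{Proposition 4.1.} {\it There is a real number $\hat i(y)$ such that $i(y^m)-m\hat i(y)$ is bounded in $m$.}

\head{Proof.} By the above, $\ind Q(\theta)$ is locally constant outside a finite subset of $[0,2\pi]$. Therefore
$$\ind Q_m=\sum_{l=0}^{m-1}\ind Q(2\pi l/m)=\frac m{2\pi}\int_0^{2\pi}\ind Q(\theta)\,d\theta+O(1).$$
Subtract $d(mK)=mnK/\pi+O(1)$. \hb

\head{Proposition 4.2.} {\it Let $P\in\N$ be even and satisfy $\omega^P=1$ for every Floquet multiplier $\omega$ of {\rm(\ref{lin})} which is a root of unity. For $m\in\N$ put $m_0=\gcd(m,P)$. Then}
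$$\nu(y^m)=\nu(y^{m_0}),\qquad i(y^m)\equiv i(y^{m_0})\pmod2,\qquad k_l(y^m)=k_l(y^{m_0})\quad(l\in\Z).$$

\head{Proof.} Write $m=pm_0$. Let $\psi_m$ be the reduction of $\Psi_m$ to $V(mK,mb)$, with critical point $z_m$. Split this space orthogonally as $V_1\oplus V_2$, where $V_1$ is the fixed space of $g^{m_0}$, the shift by $1/p$. Then $z_m\in V_1$, and $\psi_m'(V_1)\subset V_1$ by invariance.

The map $(\iota u)(t)=p\,u(pt)$ is a similarity from $E$ onto the space of $1/p$-periodic functions, and (\ref{psi}) gives $\Psi_m\circ\iota=p\Psi_{m_0}$. It sends $V(m_0K,m_0b)$ onto $V_1$ and $z_{m_0}$ to $z_m$. As $\gamma$ is equivariant, $\gamma(V_1)$ consists of $1/p$-periodic functions, so $\psi_m\circ\iota=p\psi_{m_0}$. Finally, $\iota$ carries the generator of $\Z_{m_0}$ to $g$. By (\ref{shift}), $\psi_m|_{V_1}$ has the index, the nullity and the critical modules of $\psi_{m_0}$.

An eigenvalue $\omega$ of $g$ which is a Floquet multiplier or equals $\pm1$ satisfies $\omega^m=\omega^P=1$, hence $\omega^{m_0}=1$. This has two consequences. First, $g^{m_0}$ fixes $\ker Q_m$, so $\ker\psi_m''(z_m)\subset V_1$. Second, $g$ has no real eigenvalue on $V_2$, so $V_2^-$ has even dimension and $g$ preserves its orientation. Now $\ind Q_m=\ind Q_{m_0}+\dim V_2^-$, and by Corollary 2.6 the critical modules are shifted by the same amount. Since $d(mK)$ and $d(m_0K)$ are even, all three claims follow. \hb

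\head{Definition 4.3.} {\it The mean index of $y$ is $\hat i(y)=\lim_{m\to\infty}i(y^m)/m$. We denote by $K(y)$ the least common period in $m$ of the sequences $\nu(y^m)$, $(-1)^{i(y^m)}$ and $k_l(y^m)$, $l\in\Z$. The Euler characteristic of $y^m$ and the average Euler characteristic of $y$ are}
$$\chi(y^m)=\sum_{l=0}^{2n-2}(-1)^{i(y^m)+l}k_l(y^m),\qquad\hat\chi(y)=\lim_{N\to\infty}\frac1N\sum_{m=1}^N\chi(y^m).$$

By Proposition 4.2, $K(y)$ exists, the $k_l(y^m)$ are bounded, and $\chi(y^m)$ has period $K(y)$. This proves (\ref{1.4}) and
\begin{equation}\label{avg}
\sum_{1\le m\le s}\chi(y^m)=s\hat\chi(y)+O(1)\qquad(s\ge0).
\end{equation}

\head{Remark 4.4.} Let us compare these definitions with those of \cite{LLW}. That paper uses loops of period $T$; rescaling time to period one replaces $(H,K)$ by $(TH,TK)$. Near its nonconstant periodic orbits, its Hamiltonian $H_a$ equals $a\varphi_a(\sqrt{2G})$ with $(\varphi_a'(t)/t)'<0$, so $H_a$ is adapted to each of them. Its functional $F_{a,K}$ is $\Psi_{H_a,K}\circ(L+K)$. Thus its index, nullity and critical modules are those of Definition 2.2. Its $\chi(y^m)$ is $\sum_q(-1)^q\dim C_q$, which is ours because $d(K)$ is even.

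Its $k_l(y^m)$ is the dimension of the eigenspace of $g$ in $c_l(f^0)$ for the eigenvalue $(-1)^{i(y^m)-i(y)}$. This is the right side of (\ref{shift}). Indeed, $\iota$ with $p=m$ identifies the fixed space of $g$ in $N^-$ with the negative space for $y$. Its complement has dimension $e\equiv i(y^m)-i(y)$ mod $2$, and an orthogonal map of $\R^e$ with no nonzero fixed vector has determinant $(-1)^e$.

\section{Contributions of the origin and of infinity}

We begin with two homogeneous models, both covered by the following lemma.

\head{Lemma 5.1.} {\it Let $F$ be a Hamiltonian which is positively homogeneous of degree two, and let $K$ be admissible for $F$. Suppose that, for an integer $e\ge0$, we have $F(x)>\pi e|x|^2$ for $x\ne0$ and $\Lip(F')<2\pi(e+1)$. Then for every $c\le0$
$$H_{S^1,q}(E,\{\Psi_{F,K}<c\})\cong\begin{cases}\Q&\mbox{if }q-d(K)-2ne\in\{0,2,4,\dots\},\\0&\mbox{otherwise},\end{cases}$$
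and the inclusions between these pairs induce isomorphisms.}

\head{Proof.} By Lemma 2.4 we can reduce $\Psi_{F,K}$ to $V=V(K,2\pi e)$, which has dimension $d(K)+2ne$. Choose $\beta>2\pi e$ with $F\ge\frac\beta2|x|^2$. By (\ref{mono}), for $0\ne z=\sum z_\lm\in V$,
$$\psi(z)\le\Psi_{F,K}(z)\le\frac12\sum_\lm\Big(\frac1{\beta+K}-\frac1{\lm+K}\Big)\|z_\lm\|^2<0.$$
Since $\psi$ is homogeneous of degree two, the inclusion $\{\psi<c\}\subset V\bs\{0\}$ is an equivariant homotopy equivalence. By the Thom isomorphism, $H_{S^1,q}(V,V\bs\{0\})\cong H_{q-\dim V}({\bf C}P^\infty)$. \hb

Fix $\Lm\ge1$ and $\ep>0$ such that
$$\Lip(G')\le\Lm,\qquad\frac{|x|^2}{2\Lm}\le G(x)\le\frac{\Lm|x|^2}2,\qquad\ep<\min\{2\pi/\Lm,\tau_1,\dots,\tau_k\}.$$
Given $b>2\pi$ with $b\notin2\pi\Z$, put $a=\Lm b$ and
\begin{equation}\label{ham}
H=h\circ G,\qquad h(s)=\ep s+\frac{as}{1+s}.
\end{equation}
The Hessian of $H$ is bounded on $\R^{2n}\bs\{0\}$, so $H$ is a Hamiltonian. Choose $K$ admissible for $H$ and for $\ep G$. With this $K$, let $\Psi$, $\Psi_\ep$ and $\Psi_b$ be the dual functionals of $H$, $\ep G$ and $\frac b2|x|^2$, and write $X^c=\{\Psi<c\}$. Lemma 5.1 applies to $\Psi_\ep$ with $e=0$, and to $\Psi_b$ with $e=[b/2\pi]$.

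On $[0,\infty)$ we have $h''<0$, and $h'$ decreases from $a+\ep$ to $\ep$. So the critical set of $\Psi$ consists of the origin, with value $0$, and of one circle for each closed characteristic of period $\tau<a+\ep$. The corresponding solution lies on the level $G=s$ with $h'(s)=\tau$, and $H$ is adapted to it. By (\ref{value}) the critical value is
$$sh'(s)-h(s)=-\frac{as^2}{(1+s)^2}\in(-a,0),$$
and it increases strictly with $\tau$. As $\ep<b/\Lm<a+\ep$, we can define $s_0>0$ and $\delta\in(0,a)$ by $h'(s_0)=b/\Lm$ and $-\delta=s_0h'(s_0)-h(s_0)$. Then
\begin{equation}\label{window}
\mbox{a critical circle lies in }X^{-\delta}\quad\Longleftrightarrow\quad\tau<b/\Lm.
\end{equation}

\head{Lemma 5.2.} {\it We have $\|\Psi'(u)\|\to\infty$ as $\|u\|\to\infty$. Consequently the Morse relations of Proposition 2.5 {\rm(iii)} hold for $\Psi$ whenever $\alpha<\beta\le0$.}

\head{Proof.} Suppose that $\Psi_\ep'(u_l)\to0$ for a sequence of unit vectors. Since $u_l=(\ep G)_K'(M_Ku_l+\Psi_\ep'(u_l))$ and $M_K$ is compact, a subsequence converges to a nonzero critical point of $\Psi_\ep$. This is impossible, because $\ep$ is not a period. By homogeneity, $\|\Psi_\ep'(u)\|\ge c\|u\|$ for some $c>0$. The difference $H'-\ep G'=aG'/(1+G)^2$ is bounded, so $\Psi'-\Psi_\ep'$ is bounded by (\ref{grad}). This proves the first claim. The reduction $\psi$ inherits it, as $\psi'=\Psi'\circ\gamma$ and $\|\gamma(z)\|\ge\|z\|$. Lemma 2.3 transfers the Morse relations from $\psi$ to $\Psi$. \hb

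\head{Theorem 5.3.} {\it {\rm(i)} $H_{S^1,d(K)+q}(E,X^{-a})$ is $\Q$ for $q=0,2,4,\dots$ and is zero otherwise.

{\rm(ii)} The map $H_{S^1,d(K)+q}(E,X^{-\delta})\to H_{S^1,d(K)+q}(E,X^0)$ is zero for all $q<2n[b/2\pi]$.}

\head{Proof.} (i) From $\ep G\le H\le\ep G+a$ and (\ref{mono}) we get $\Psi\le\Psi_\ep\le\Psi+a$. Hence
$$X^{-2a}\subset\{\Psi_\ep<-a\}\subset X^{-a}\subset\{\Psi_\ep<0\}.$$
Apply $H_{S^1,*}(E,\cdot)$. The composite of the first two maps is an isomorphism by Lemma 5.2, since $\Psi$ has no critical value below $-a$. The composite of the last two is an isomorphism by Lemma 5.1. So the middle map is both surjective and injective, and Lemma 5.1 gives (i).

(ii) Consider the open cone $W=\{\Psi_b<0\}$ and the set $U=W\cap X^0$. The concave function $h$ lies below its tangent at $s_0$, so
$$H\le\frac b\Lm G+\delta\le\frac b2|x|^2+\delta.$$
By (\ref{mono}) we have $\Psi\ge\Psi_b-\delta$, and therefore
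\begin{equation}\label{incl}
X^{-\delta}\subset U\subset X^0.
\end{equation}
The map in (ii) thus factors through $H_{S^1,d(K)+q}(E,U)$. By Lemma 5.1, $H_{S^1,d(K)+q}(E,W)=0$ for $q<2n[b/2\pi]$. It remains to show that $U\subset W$ induces an isomorphism in equivariant homology.

The function $r^{-2}H(rx)=\ep G+aG/(1+r^2G)$ is non-increasing in $r>0$. By (\ref{scale}), $r^{-2}H_K^*(rp)$ and $r^{-2}\Psi(ru)$ are non-decreasing in $r$. In particular $rU\subset U$ for $0<r\le1$.

Since $h'(0)>a$, we have $H\ge aG\ge\frac b2|x|^2$ near the origin. For small $p$ the maximum defining $H_K^*(p)$ is attained near the origin, so $H_K^*(p)\le\frac{|p|^2}{2(b+K)}$. Monotone convergence now gives
$$\lim_{r\to0}r^{-2}\Psi(ru)\le\Psi_b(u)\qquad(u\in E).$$
So for each $u\in W$ we have $ru\in U$ when $r$ is small. In other words, $W$ is the increasing union of the open sets $RU$, $R\ge1$. The inclusion $U\subset RU$ is equivariantly homotopic, through the dilations $u\mapsto tu$ with $1\le t\le R$, to a homeomorphism. It therefore induces an isomorphism. Passing to the direct limit, so does $U\subset W$. \hb

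\section{Proof of Theorem 1.1}

Formula (\ref{1.4}) was proved in Section 4. By Proposition 4.1 there is a $C\in\N$ such that
\begin{equation}\label{6.1}
|i(y_j^m)+l-m\hat i(y_j)|<C\qquad\mbox{for }1\le j\le k,\ m\in\N,\ 0\le l\le2n-2.
\end{equation}
For $|q|\ge C$ put
$$\mu_q=\sum_{j=1}^k\sum_{m\ge1}k_{q-i(y_j^m)}(y_j^m).$$
A nonzero term has $|q-m\hat i(y_j)|<C$. So $\hat i(y_j)$ is nonzero and has the sign of $q$, and at most $2C/|\hat i(y_j)|+1$ values of $m$ occur for each $j$. Since the critical type numbers are bounded, $\mu_q$ is bounded in $q$.

Let $N>C$ be an integer. Only finitely many iterates $y_j^m$ contribute to the numbers $\mu_q$ with $C\le|q|\le N+1$. In Section 5 choose $b$ so large that all of them have $m\tau_j<b/\Lm$, and that $2n[b/2\pi]>N+1$. For the resulting functional $\Psi$, abbreviate $H_{S^1,d(K)+q}$ to ${\cal H}_q$.

Let $C\le|q|\le N+1$. By Theorem 3.2 and (\ref{window}), the critical modules of degree $d(K)+q$ have total dimension $\mu_q$ over the critical values in $[-a,-\delta)$, and vanish over those in $[-\delta,0)$. By Lemma 5.2, the first term of the exact sequence
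$${\cal H}_q(X^0,X^{-\delta})\to{\cal H}_q(E,X^{-\delta})\to{\cal H}_q(E,X^0)$$
is therefore zero. The second arrow is zero by Theorem 5.3 (ii). Hence ${\cal H}_q(E,X^{-\delta})=0$.

Now let $C<|q|\le N$. The vanishing just proved holds for $q$ and $q+1$, so the exact sequence of the triple $(E,X^{-\delta},X^{-a})$ gives ${\cal H}_q(X^{-\delta},X^{-a})\cong{\cal H}_q(E,X^{-a})$. By Theorem 5.3 (i), the Morse relations for $(X^{-\delta},X^{-a})$ read
\begin{equation}\label{6.2}
\mu_q=\beta_q+r_q+r_{q-1}\qquad(C<|q|\le N),
\end{equation}
where all $r_q\ge0$, $\beta_q=1$ for even $q>0$, and $\beta_q=0$ otherwise. The $r_q$ may depend on $N$, but both $r_q$ and $r_{q-1}$ in (\ref{6.2}) are at most $\mu_q$. The alternating sums of (\ref{6.2}) telescope, and give
\begin{equation}\label{6.3}
\sum_{C<q\le N}(-1)^q\mu_q=\frac N2+O(1),\qquad\sum_{C<-q\le N}(-1)^q\mu_q=O(1),
\end{equation}
with errors bounded independently of $N$.

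Finally we evaluate these sums orbit by orbit. Suppose $\pm\hat i(y_j)>0$. By (\ref{6.1}), the iterate $y_j^m$ contributes exactly $\chi(y_j^m)$ to the sum over $C<\pm q\le N$ if $2C\le m|\hat i(y_j)|\le N-C$. It contributes nothing if $m|\hat i(y_j)|\ge N+C$. The number of remaining $m$ is bounded independently of $N$, and so are their contributions. By (\ref{avg}),
$$\sum_{C<\pm q\le N}(-1)^q\mu_q=N\sum_{\pm\hat i(y_j)>0}\frac{\hat\chi(y_j)}{|\hat i(y_j)|}+O(1).$$
Compare this with (\ref{6.3}), divide by $N$, and let $N\to\infty$. The upper sign gives (\ref{1.2}), and the lower sign gives (\ref{1.3}). \hb

\end{document}
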